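\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Production of Dissipation by Forced Oscillating Waves\\ up to the Critical Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional compressible model, forced by a fast oscillation, for which Klak justified the creation of a turbulent viscosity. His theorem holds for a short time, under a restriction on the viscosity coefficients, for perturbations of size $\e^M$ in velocity and $\e^\nu$ in the pressure variable, with $M\ge7/2$ and $\nu$ large. We prove existence and stability on arbitrarily long time intervals, for all viscosity coefficients, all $M\ge1$ and all $\nu>1$. At $M=1$ the mean flow obeys a Burgers equation with turbulent viscosity. The threshold $M=1$ and the $L^\infty$ error due to the pressure are both optimal. We also show that $M=3$ is the exact threshold for weighted Sobolev bounds on the pressure.
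\end{abstract}

\section{Introduction}

We first present the model and the norms. We then state the results and compare them with earlier work.

\subsection{The equations}

Fix $\mu>0$, $\lambda\ge0$, $\gamma>1$, and a smooth real function $h$ with mean zero on $\T=\R/\mathbb Z$. Put $c_\gamma=(\gamma-1)/2$ and let $(e_1,e_2)$ be the canonical basis of $\R^2$. For $\e\in\,]0,1]$, the model of \cite{K} reads
\begin{equation}\label{NS}
\begin{cases}
\p_tp+u\cdot\nabla p+c_\gamma\,p\operatorname{div}u=0,\\
\p_tu+u\cdot\nabla u+c_\gamma\,p\nabla p=\mu\e^2\Delta u+\lambda\e^3\nabla\operatorname{div}u-\mu\e^{-2}h''(x_1/\e^2)\,e_2 .
\end{cases}
\end{equation}
Here $u$ is the velocity, and $p$, called the pressure variable, is a multiple of $\rho^{c_\gamma}$, where $\rho$ is the density. The shear wave $p=0$, $u=h(x_1/\e^2)e_2$ is a stationary solution. We perturb it by writing
\[
p=\e^\nu q(t,\theta,y),\qquad u=h(\theta)e_2+\e^Mv(t,\theta,y),\qquad(\theta,y)=(x_1/\e^2,x_2/\e)\in\T\times\R .
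\]
The exponents $M$ and $\nu$ are real numbers. Set
\[
D=(D_1,D_2)=(\e^{-1}\p_\theta,\p_y),\qquad\Delta_\e=D\cdot D,\qquad\beta=\lambda\e,\qquad\bmu=\mu+\beta,
\]
\[
Lv=\e^{-1}h\,\p_yv+\e^{-2}h'v^1e_2-\mu\Delta_\e v-\beta D(D\cdot v).
\]
Then \eqref{NS} is equivalent to
\begin{equation}\label{sys}
\begin{cases}
\cL_0(q,v):=\p_tq+\e^{-1}h\,\p_yq+\e^{M-1}(v\cdot Dq+c_\gamma\,q\,D\cdot v)=0,\\
\cL(v):=\p_tv+Lv+\e^{M-1}v\cdot Dv=-c_\gamma\,\e^{2\nu-M-1}q\,Dq .
\end{cases}
\end{equation}
The initial data $(q_{0,\e},v_{0,\e})$ are assumed to be bounded in $H^m(\T\times\R)$ for every $m$, uniformly in $\e$. They are not assumed to be small.

For fixed $\e$, we use the classical local theory of symmetric hyperbolic-parabolic systems \cite{VH,Kaw}. It gives a unique maximal solution $(q,v)\in C^1([0,T_\e[\,;H^\infty)$, and if $T_\e<\infty$ then some Sobolev norm of this solution is unbounded on $[0,T_\e[$.

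\subsection{The functional framework}

We write $\Pi f=\av f=\int_\T f\,d\theta$ and $f^*=f-\av f$. Let $\I f$ be the primitive in $\theta$ of $f^*$ which has mean zero. Thus $\p_\theta\I=\I\p_\theta=I-\Pi$. Define
\[
\chi=\I h,\qquad\mu_*=\mu+\mu^{-1}\av{\chi^2}.
\]
Note that $\av h=\av\chi=\av{h\chi}=0$.

For $r\in\{2,\infty\}$, let $X^r=L^r(\R_y;L^2(\T_\theta))$. The norm of $L^\infty$ is $\|\cdot\|_\infty$. For $s\in\mathbb N$ and $\sigma\in\,]0,1]$, put
\[
\|f\|_{s,\sigma}^2=\sum_{|\alpha|\le s}\|(\sigma\p_\theta)^{\alpha_1}\p_y^{\alpha_2}f\|_{L^2}^2 .
\]
The case $\sigma=1$ is the norm of $H^s$. The case $\sigma=\e$ is equivalent to the anisotropic norm $H^s_{(1,\e)}$ of \cite{K}. The Sobolev and Moser inequalities in the variables $(\theta/\sigma,y)$ give, uniformly in $\sigma$,
\begin{equation}\label{moser}
\|f\|_\infty\lesssim\sigma^{-1/2}\|f\|_{2,\sigma},\qquad
\|f_1f_2\|_{s,\sigma}\lesssim\|f_1\|_\infty\|f_2\|_{s,\sigma}+\|f_2\|_\infty\|f_1\|_{s,\sigma}.
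\end{equation}
Unless the contrary is said, the constants $c$, $C$ and those implied by $\lesssim$ do not depend on $\e$.

\subsection{Main statements}

\subsubsection{Construction of approximated solutions}

Let $T>0$ and $N\ge0$. An \emph{approximated solution of order $N$} on $[0,T]$ is a family $v^a=v^a_\e\in C^1([0,T];H^\infty)$ such that $v^a(0)=v_{0,\e}$ and, for every $m$,
\[
\sup_\e\ \sup_{t\in[0,T]}\ \bigl(\|v^a\|_{H^m}+\e^{-N}\|\cL(v^a)\|_{H^m}\bigr)<\infty .
\]
The expansions built in \cite[Proposition 1.1]{K}, for integers $M\ge2$, are of this type.

\begin{proposition}\label{wkb}
Let $M\ge1$ and $\delta=\e^{M-1}$. For all $T>0$ and $N\ge0$, there is an approximated solution of order $N$ on $[0,T]$ such that, for every $m$,
\[
\bigl\|v^a(t)-(a,\ b+\mu^{-1}\chi a)(t)\bigr\|_{H^m}\lesssim\e+e^{-ct/\e^2}.
\]
Here $a(t,y)$ and $b(t,y)$ solve
\begin{equation}\label{burgers}
\p_ta+\delta\,b\,\p_ya=\mu_*\p_y^2a,\qquad\p_tb+\delta\,b\,\p_yb=\mu_*\p_y^2b,
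\end{equation}
with $a(0)=\av{v^1_{0,\e}}$ and $b(0)=\av{v^2_{0,\e}}+\mu^{-1}\av{\chi v^1_{0,\e}}$.
\end{proposition}

\subsubsection{Existence and stability results}

\begin{theorem}[Existence and stability]\label{main}
Let $\lambda\ge0$, $M\ge1$ and $\nu>1$.

i) The lifespan $T_\e$ tends to $+\infty$ as $\e\to0$. If $M>1$, then for small $\e$
\[
T_\e\ge c\,\e^{2-2\min(M,\nu)}\,|\log\e|^{-2}.
\]

ii) Let $T>0$, and let $v^a$ be any approximated solution of order $N$ on $[0,T]$, with $M+N>1$. For small $\e$, the function $q$ is bounded in $L^2\cap L^\infty$ uniformly in $\e$ and $t\in[0,T]$, and
\begin{equation}\label{err}
\sup_{[0,T]}\|v-v^a\|_\infty\lesssim\e^N+\e^{2\nu-M-1},\qquad
\sup_{[0,T]}\|v-v^a\|_{L^2}\lesssim\e^N+\e^{2\nu-M-3/2}.
\end{equation}
\end{theorem}

For instance, take $M=1$, $\nu>1$ and data independent of $\e$. Then $\e^{-1}(u-he_2)$ converges to $(a,b+\mu^{-1}\chi a)$, uniformly on $[t_0,T]\times\T\times\R$ for all $0<t_0<T$, where $(a,b)$ solves the nonlinear system \eqref{burgers} with $\delta=1$.

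For smaller amplitudes, all derivatives are controlled.

\begin{theorem}[Sobolev estimates]\label{sob}
In Theorem \ref{main} ii), assume that $M\ge3$, $\nu\ge3$ and $M+N\ge4$. Let $q^a$ solve $\cL_0(q^a,v^a)=0$ with $q^a(0)=q_{0,\e}$. For every integer $s\ge3$ and for small $\e$, we have on $[0,T]$
\[
\|q^a\|_{s,\e}\lesssim1,\qquad\|q-q^a\|_{s,\e}\lesssim\e^{N+M-3}+\e^{2\nu-5},\qquad
\|v-v^a\|_{H^s}\lesssim\e^N+\e^{2\nu-M-1-s}.
\]
\end{theorem}

\subsubsection{Optimality}

\begin{proposition}\label{opt}
i) In Theorem \ref{main} ii), assume that $N\ge2\nu-M-1$, that $q_{0,\e}=q_0$ does not depend on $\e$, and that $\av{hq_0^2}\not\equiv0$. Then $\sup_{[0,T]}\|v-v^a\|_\infty\ge c\,\e^{2\nu-M-1}$ for small $\e$.

ii) Let $0\le M<1$ and $v_{0,\e}=(0,b_0(y))$ with $b_0\not\equiv0$. Then there is no approximated solution, even of order $0$, on any interval $[0,T]$.

iii) Let $1\le M<3$ and $\nu>1$, and let $h$ be odd with $h'(0)>0$. There are data independent of $\e$ with the following property. Let $T,N>0$ and let $v^a$ be given by Proposition \ref{wkb}. If $\sup_{[0,T]}\|v-v^a\|_{H^3}\to0$, then $\|q(T)\|_{H^4}\ge\exp(c\,\e^{(M-3)/2})$ for small $\e$. Hence Theorem \ref{sob} does not extend to $M<3$, however large $\nu$ and $N$ are taken.
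\end{proposition}

We do not treat $\nu\le1$ and we do not prove global existence. Part ii) concerns the description by smooth profiles, not the lifespan. The exponents involving $\nu$ in Theorem \ref{sob} are not claimed to be optimal.

\subsection{The context}

\subsubsection{Historical comments}

The closest result is \cite[Theorem 1.4]{K}. A journal version of that work is \cite{CK}; our comparisons and statement numbers refer to the preprint. We know of no later improvement. That theorem assumes $\lambda<4\mu$ and takes integers such that
\[
M\ge7/2,\qquad s\ge3,\qquad N\ge R\ge0,\qquad2\nu\ge M+s+R+5/2 .
\]
In particular $M\ge4$ and $\nu\ge5$. It provides \emph{some} $T_c>0$ such that, on $[0,T_c]$,
\[
\|q-q^a\|_{s,\e}+\|v^1-v^{a1}\|_{H^s}+\e\|v^2-v^{a2}\|_{H^s}\lesssim\e^R .
\]
Theorem \ref{sob} implies this estimate for every $T$ and every $\lambda$, and without the factor $\e$ in front of $v^2-v^{a2}$. It also reaches $M=3$, which was suggested in \cite[Section 3.2]{K}. Theorem \ref{main} covers in addition the range $1\le M<3$, where such Sobolev estimates are false in general.

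The formula for $\mu_*$, obtained in \cite{K} for this model, is that of Taylor dispersion \cite{T}; see \cite{BCW,CZG} for passive scalars. For incompressible fluids the correction has the opposite sign and can create a long-wave instability \cite{CDMV}. Viscous Burgers equations also govern modulations of wave trains in reaction-diffusion systems \cite{DSSS}.

From \cite{K} we borrow the construction with two time scales, the cancellation coming from $\av h=\av{h\chi}=0$ in the linear terms, and the anisotropic norms. We also use four classical ideas. A drift of mean zero can be written in divergence form \cite{FP}. Gaussian bounds follow from exponential weights \cite{Dav}. The effective viscous flux is smoother than the pressure \cite{Hoff,Lions}. Logarithmic inequalities give continuation criteria \cite{BKM,SWZ}.

\subsubsection{Heuristic description}

There are three obstacles.

The first is the coupling $\e^{-2}h'v^1$. In \cite{K} it is weakened by multiplying $v^2$ by $\e$, which costs a power of $\e$ and leads to the condition $\lambda<4\mu$. We use instead a nonlocal change of unknowns, bounded with bounded inverse. It turns $L$ into a uniformly elliptic system in divergence form. In the same unknowns, the singular quadratic terms cancel in the mean.

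The second is the stretching of the pressure by the flow, which can be exponentially fast when $M<3$. For this reason, our uniform estimates in Theorem \ref{main} involve no derivative of $q$.

The third is that the pressure drives the mean flow through a singular term, proportional to $\e^{-1}\av{hq^2}$. This term is the main part of the flux of $q^2$ across the circle $y=\text{const}$. Its time integral is therefore bounded by the total mass of $q^2$, and a power of $\e$ is gained.

\subsubsection{Contents}

Section \ref{S2} introduces the change of unknowns and proves Proposition \ref{wkb}. Section \ref{S3} proves Theorems \ref{main} and \ref{sob}. Section \ref{S4} proves Proposition \ref{opt}.

\section{Construction of the approximated solutions}\label{S2}

\subsection{A change of unknowns}

In this subsection $\beta\in[0,1]$ is a free parameter. We have $L=\e^{-2}L_0+\e^{-1}L_1\p_y-L_2\p_y^2$, where
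\[
L_0v=(-\bmu\p_\theta^2v^1,\ -\mu\p_\theta^2v^2+h'v^1),\qquad L_1v=hv-\beta\p_\theta(v^2,v^1),\qquad L_2v=(\mu v^1,\bmu v^2).
\]
Define
\[
Sv=v+\bigl(\bmu^{-1}\av{\chi v^1}-\mu^{-1}\chi\av{v^1}\bigr)e_2 .
\]
The inverse of $S$ is obtained by changing the sign of the bracket. Both $S$ and $S^{-1}$ preserve the first component, act only in $\theta$, and are uniformly bounded for all the norms introduced above. Direct computation gives
\begin{gather}
\p_\theta v=\p_\theta Sv+\mu^{-1}h\av{v^1}e_2,\qquad S\p_\theta v=\p_\theta v-\bmu^{-1}\av{hv^1}e_2,\label{Sid}\\
\Pi Sv=\bigl(\av{v^1},\ \av{v^2}+\bmu^{-1}\av{\chi v^1}\bigr).\label{PiS}
\end{gather}
Put $K=SLS^{-1}$ and $K_j=SL_jS^{-1}$.

\begin{lemma}\label{alg}
i) We have $K_0V=\bigl(-\bmu\p_\theta^2V^1,\ -\mu\p_\theta^2V^2+(h'V^{1*})^*\bigr)$. In particular $\Pi K_0=K_0\Pi=0$.

ii) We have $\Pi K_1\Pi=0$.

iii) If $\|\e^2\p_tV+K_0V\|_\infty\lesssim\e$ on $[0,t]$, then $\|\p_\theta V(t)\|_\infty\lesssim\e+e^{-ct/\e^2}\|\p_\theta V(0)\|_\infty$.
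\end{lemma}

\begin{proof}
i) By \eqref{Sid}, $L_0S^{-1}V=(-\bmu\p_\theta^2V^1,\,-\mu\p_\theta^2V^2+h'V^{1*})$. Applying $S$ adds $-\av{\chi\p_\theta^2V^1}=-\av{h'V^{1*}}$ to the second component.

ii) For constants $a$ and $b$, we have $S^{-1}(a,b)=(a,b+\chi a/\mu)$. The image of this vector by $L_1$ is $\bigl((1-\beta/\mu)ha,\ hb+h\chi a/\mu\bigr)$. It is annihilated by $\Pi S$, because $\av h=\av{h\chi}=0$.

iii) On $L^\infty(\T)$, the norms of $e^{\tau\p_\theta^2}(I-\Pi)$ and $\p_\theta e^{\tau\p_\theta^2}$ are $O(e^{-c\tau})$ and $O(\tau^{-1/2}e^{-c\tau})$. Apply Duhamel's formula in the time $\tau=t/\e^2$, first to $V^1$ and then to $V^2$. In the second step, use $\|V^{1*}\|_\infty\le\|\p_\theta V^1\|_\infty$.
\end{proof}

\subsection{The slow profiles}

We return to $\beta=\lambda\e$. We treat $\delta\in[0,1]$ and the initial datum as parameters. All bounds below are uniform in these parameters. We have
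\[
\e^2\cL(v)=\e^2\p_tv+\Q v+\e\Phi_1(v)+\e^2\Phi_2(v)+\e^3\Phi_3(v),
\]
where
\begin{align*}
\Q v&=-\mu\p_\theta^2v+h'v^1e_2,&\Phi_1(v)&=h\p_yv-\lambda\p_\theta^2v^1e_1+\delta v^1\p_\theta v,\\
\Phi_3(v)&=-\lambda\p_y^2v^2e_2,&\Phi_2(v)&=-\mu\p_y^2v-\lambda\p_\theta\p_y(v^2,v^1)+\delta v^2\p_yv .
\end{align*}
Define
\[
\iota(a,b)=(a,\ b+\chi a/\mu),\qquad\ell v=\bigl(\av{v^1},\ \av{v^2}+\av{\chi v^1}/\mu\bigr).
\]
Then $\ell\iota=I$. Lemma \ref{alg} i) with $\beta=0$ shows that $\Q\iota=0$ and $\ell\Q=0$. It also shows that, on $\ker\ell$, the operator $\Q$ is invertible and $e^{-\tau\Q}$ decays exponentially in every $H^m$.

For any $\alpha=(a,b)(y)$ we have $\Phi_1(\iota\alpha)=(ha_y,\ hb_y+h\chi a_y/\mu+\delta ha^2/\mu)$. This gives the first of the following transparency identities. The other two follow by differentiating it with respect to $\alpha$:
\begin{equation}\label{transp}
\ell\,\Phi_1(\iota\alpha)=0,\qquad\ell\,\Phi_1'(\iota\alpha)\iota=0,\qquad\ell\,\Phi_1''(\iota\,\cdot,\iota\,\cdot)=0 .
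\end{equation}
We may therefore define
\[
\mathcal F(\alpha)=\ell\bigl(\Phi_1'(\iota\alpha)\varphi+\Phi_2(\iota\alpha)\bigr),\qquad\varphi=-\Q^{-1}\Phi_1(\iota\alpha)\in\ker\ell .
\]

\begin{lemma}[Nonlinear homogenization]\label{hom}
We have $\mathcal F(\alpha)=\delta\,b\,\p_y\alpha-\mu_*\p_y^2\alpha$.
\end{lemma}

\begin{proof}
Let $\psi=\I\chi$ and $m_j=\av{\chi^j}$. The equation for $\varphi$ gives
\[
\varphi^1=\psi a_y/\mu,\qquad\mu\p_\theta^2\varphi^2=h\,(b_y+\delta a^2/\mu)+(h\psi)'a_y/\mu .
\]
Integrations by parts give $\av{h\psi}=-m_2$, $\av{h\chi\psi}=-m_3/2$ and $\av{h\varphi^2}=\av{\psi\,\p_\theta^2\varphi^2}$. Hence
\[
\av{h\varphi^1}=-\frac{m_2}\mu a_y,\qquad\av{h\chi\varphi^1}=-\frac{m_3}{2\mu}a_y,\qquad
\av{h\varphi^2}=-\frac{m_2}\mu\Bigl(b_y+\frac{\delta a^2}\mu\Bigr)+\frac{m_3}{2\mu^2}a_y .
\]
Now
\[
\Phi_1'(\iota\alpha)\varphi=h\p_y\varphi-\lambda\mu^{-1}ha_ye_1+\delta a\,(\p_\theta\varphi+\mu^{-1}h\varphi^1e_2),
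\]
and $\ell$ annihilates the last two terms. In the first term, the contributions of $m_3$ cancel. We obtain
\begin{align*}
\ell\,\Phi_1'(\iota\alpha)\varphi&=-m_2\mu^{-1}\p_y^2\alpha-\delta m_2\mu^{-2}(a^2)_y\,e_2,\\
\ell\,\Phi_2(\iota\alpha)&=-\mu\p_y^2\alpha+\delta b\,\p_y\alpha+\delta m_2\mu^{-2}(a^2)_y\,e_2,
\end{align*}
where the second line is a direct computation. Adding the two lines proves the lemma.
\end{proof}

We seek $v^s=\sum_k\e^kv^s_k$, with $v_k^s=\iota\alpha_k+\varphi_k$ and $\ell\varphi_k=0$. Let $\Phi_{j,k}$ be the coefficient of $\e^k$ in $\Phi_j(v^s)$. Terms of negative index are zero. The equations to be solved are
\begin{equation}\tag{$E_k$}
\Q\varphi_k+\p_tv^s_{k-2}+\Phi_{1,k-1}+\Phi_{2,k-2}+\Phi_{3,k-3}=0 .
\end{equation}
If the image of $(E_k)$ by $\ell$ holds, then $(E_k)$ determines $\varphi_k$ from the $v^s_j$ with $j<k$. Thus $\varphi_0=0$ and, by \eqref{transp}, $\varphi_1=-\Q^{-1}\Phi_1(\iota\alpha_0)$. The image of $(E_{k+2})$ by $\ell$ is
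\begin{equation}\label{solv}
\p_t\alpha_k+\ell(\Phi_{1,k+1}+\Phi_{2,k}+\Phi_{3,k-1})=0 .
\end{equation}
By the second identity in \eqref{transp}, it does not contain $\alpha_{k+1}$.

For $k=0$, equation \eqref{solv} is $\p_t\alpha_0+\mathcal F(\alpha_0)=0$, which is \eqref{burgers}. The maximum principle bounds $\|b\|_\infty$, and then $\frac d{dt}\|b\|_{H^m}^2\lesssim\|b^2\|_{H^m}^2\lesssim\|b\|_{H^m}^2$. The equation for $a$ is linear. So $\alpha_0$ exists on $[0,T]$ and is bounded in $C^\infty([0,T];H^\infty)$.

Let $k\ge1$. Up to terms determined by $\alpha_0,\dots,\alpha_{k-1}$, we have $\varphi_{k+1}=-\Q^{-1}\Phi_1'(v_0^s)\iota\alpha_k$. By the third identity in \eqref{transp}, the terms of \eqref{solv} which contain $\alpha_k$ are
\[
\p_t\alpha_k+\ell\bigl(-\Phi_1'(v^s_0)\Q^{-1}\Phi_1'(v^s_0)\iota\alpha_k+\Phi_1''(\varphi_1,\iota\alpha_k)+\Phi_2'(v^s_0)\iota\alpha_k\bigr)=\p_t\alpha_k+\mathcal F'(\alpha_0)\alpha_k .
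\]
By Lemma \ref{hom}, \eqref{solv} is a linear parabolic system with principal part $\p_t-\mu_*\p_y^2$ and a known source. It has a solution in $C^\infty([0,T];H^\infty)$ for every $\alpha_k(0)\in H^\infty$.

\subsection{The fast profiles and the proof of Proposition \ref{wkb}}

Let $\tau=t/\e^2$ and $v^f=\sum_k\e^kv_k^f(\tau)$. Then
\[
\e^2\bigl(\cL(v^s+v^f)-\cL(v^s)\bigr)=\p_\tau v^f+\Q v^f+\sum_{j=1}^3\e^j\bigl(\Phi_j(v^s+v^f)-\Phi_j(v^s)\bigr).
\]
Replace $v^s(\e^2\tau)$ by its Taylor expansion at $t=0$, and cancel the coefficient of $\e^k$. This gives
\[
\p_\tau v_k^f+\Q v_k^f=\Sigma_k,\qquad\Sigma_0=0 .
\]
The source $\Sigma_k$ involves only profiles of index less than $k$. Its coefficients are polynomial in $\tau$, and each of its terms contains a fast profile.

We argue by induction on $k$. Assume that the fast profiles of lower index decay exponentially in every $H^m$. Then so does $\Sigma_k$. Choose
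\[
\alpha_k(0)=\mathbf 1_{k=0}\,\ell v_{0,\e}+\int_0^\infty\ell\Sigma_k\,d\tau .
\]
This determines $v_k^s$. Then choose $v_k^f(0)=\mathbf 1_{k=0}\,v_{0,\e}-v_k^s(0)$. We get $\ell v_k^f(\tau)=-\int_\tau^\infty\ell\Sigma_k$, which decays exponentially. The part $(I-\iota\ell)v_k^f$ lies in $\ker\ell$, so it decays exponentially too.

Take an integer $n\ge N+1$ and set $v^a=\sum_{k\le n}\e^k\bigl(v_k^s(t)+v_k^f(t/\e^2)\bigr)$. Then $v^a(0)=v_{0,\e}$. In $\e^2\cL(v^a)$, the remaining slow terms are $O(\e^{n+1})$ in every $H^m$. The other terms, including the Taylor remainders, are $O(\e^{n+1}(1+\tau)^Ce^{-c\tau})$. So $v^a$ has order $N$. Finally, $v^a=\iota\alpha_0+v_0^f+O(\e)$. \qed

\section{Stability estimates}\label{S3}

Set $w=\e^{M-1}v$ and $P=\frac12c_\gamma\e^{2\nu-2}q^2$. System \eqref{sys} gives
\begin{equation}\label{norm}
\begin{cases}
\p_tP+D\cdot\bigl((\e^{-1}he_2+w)P\bigr)=(2-\gamma)P\,D\cdot w,\\
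\p_tw+Lw+w\cdot Dw+DP=0 .
\end{cases}
\end{equation}
The exponents $M$ and $\nu$ no longer appear. In \eqref{norm}, we regard $\beta\in[0,\beta_0]$ as a parameter independent of $\e$, where $\beta_0>0$ is given by Lemma \ref{coer} below. We use the weight
\[
g(t)=(t+\e^2)^{-1/2}.
\]
On $[0,T]$ it satisfies $1\lesssim g\le\min(\e^{-1},t^{-1/2})$.

\subsection{Results and consequences}

\begin{proposition}\label{apriori}
Let $T,B>0$. There are $c,C>0$, depending only on $T,B,\mu,\gamma,h$, with the following property. Let $w^a\in C^1([0,T];H^\infty)$ satisfy
\begin{equation}\label{H}
(1+\beta/\e)\|w^a\|_\infty\le B,\qquad\|DSw^a\|_\infty\le Bg,
\end{equation}
and put $\cR=\p_tw^a+Lw^a+w^a\cdot Dw^a$. Let $(P,w)$ solve \eqref{norm} on $[0,T']\subset[0,T]$, where $w\in C^1([0,T'];H^\infty)$ and $P$ is the square of a function of this class. Put $z=w-w^a$, and let the index $0$ denote initial values. Assume that
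\[
\|P_0\|_{L^1\cap L^\infty}+\|z_0\|_\infty+\e\|Dz_0\|_\infty+\sup_t\|\cR\|_\infty\le\eta,\qquad\e+\eta|\log\e|\le c .
\]
Then, on $[0,T']$,
\begin{gather}
\|P\|_{L^1}\le C\|P_0\|_{L^1},\qquad\|P\|_\infty\le C\|P_0\|_\infty,\label{a1}\\
\|z\|_\infty\le C\eta,\qquad\|D\cdot z\|_\infty+\e^{-1}\|z^{1*}\|_\infty\le C\eta|\log\e|\,g,\label{a2}\\
\|z\|_{L^2}\le C\bigl(\e^{-1/2}\|P_0\|_{L^1\cap L^\infty}+\|z_0\|_{L^2}+\sup_t\|\cR\|_{L^2}\bigr).\label{a3}
\end{gather}
\end{proposition}

\begin{lemma}[Continuation]\label{cont}
If $T_\e<\infty$, then $\|q\|_\infty+\|w\|_\infty+\|D\cdot w\|_\infty$ is unbounded on $[0,T_\e[$.
\end{lemma}

These two statements are proved in Subsections \ref{lin} to \ref{contsec}. We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
For small $\e$ we have $\beta=\lambda\e\le\beta_0$.

ii) Since $M\ge1$ and $N\ge0$, the definition of an approximated solution gives $\|(\e^2\p_t+K_0)Sv^a\|_\infty\lesssim\e$. By Lemma \ref{alg} iii),
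\[
\|DSv^a\|_\infty\lesssim1+\e^{-1}e^{-ct/\e^2}\lesssim g .
\]
So $w^a=\e^{M-1}v^a$ satisfies \eqref{H}. We have $z_0=0$ and $\cR=\e^{M-1}\cL(v^a)$. We may take $\eta=C(\e^{2\nu-2}+\e^{M-1+N})$, and then $\eta|\log\e|\to0$. Proposition \ref{apriori} applies for all $T'<\min(T,T_\e)$. Lemma \ref{cont} then gives $T_\e>T$. Dividing \eqref{a2} and \eqref{a3} by $\e^{M-1}$ gives \eqref{err}, and \eqref{a1} bounds $q$.

i) Part ii) and Proposition \ref{wkb} show that $T_\e\to\infty$. Now let $k=\min(M,\nu)>1$. For a large constant $\Lambda$, put $\e'=\Lambda\e^k|\log\e|$ and $\vartheta=\e'/\e$. For small $\e$ we have $\vartheta\le1$. Set
\[
t'=\vartheta^2t,\qquad y'=\vartheta y,\qquad w'=w/\vartheta,\qquad P'=P/\vartheta^2 .
\]
Then $(P',w')$ solves \eqref{norm} with $\e'$ in place of $\e$ and with the same $\beta$. We apply Proposition \ref{apriori} to it, with $w^a=0$ and $T=B=1$. We may take
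\[
\eta\lesssim\e^M/\e'+(\e^\nu/\e')^2\lesssim(\Lambda|\log\e|)^{-1}.
\]
Since $|\log\e'|\le k|\log\e|$, the smallness condition holds for $\Lambda$ large and $\e$ small. Lemma \ref{cont} gives $T_\e>\vartheta^{-2}$.
\end{proof}

\subsection{Estimates for the linear operator}\label{lin}

Let $\mathfrak A$ be the algebra of $2\times2$ matrices of operators generated by $\Pi$, $\I$ and the multiplications by smooth functions of $\theta$. Its elements are bounded on $L^2(\T)$ and on $L^\infty(\T)$. It is stable under $A\mapsto[\p_\theta,A]$. For $\zeta\in\mathbb C$, put $D^\zeta=(\e^{-1}\p_\theta,\mathrm i\zeta)$.

\begin{lemma}[Coercive estimate]\label{coer}
We have $K=-\sum_{j,k}D_jA_{jk}D_k$, where the $A_{jk}\in\mathfrak A$ are independent of $\e$ and depend smoothly on $\beta$. There are $\kappa_0,\beta_0>0$, depending only on $\mu$ and $h$, such that, for the scalar product $(V,W)=\int_\T(V^1\overline{W^1}+\kappa_0^2V^2\overline{W^2})\,d\theta$ and its norm,
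\begin{equation}\label{gard}
\operatorname{Re}\sum_{j,k}(A_{jk}D^\xi_kV,D^\xi_jV)\ge\frac\mu4\|D^\xi V\|^2
\end{equation}
for all $\xi\in\R$, $V\in H^1(\T;\mathbb C^2)$ and $\beta\in[0,\beta_0]$.
\end{lemma}

\begin{proof}
By Lemma \ref{alg},
\[
K_0=\p_\theta(\I K_0\I)\p_\theta,\qquad K_1=(I-\Pi)K_1+\Pi K_1(I-\Pi)=\p_\theta\,\I K_1+\Pi K_1\I\,\p_\theta .
\]
This gives the divergence form, with
\[
A_{11}=-\I K_0\I,\qquad A_{12}=-\I K_1,\qquad A_{21}=-\Pi K_1\I,\qquad A_{22}=K_2 .
\]
No derivative remains in these operators. Indeed $\I\p_\theta^2\I=I-\Pi$ and, by \eqref{Sid}, $\I S\p_\theta=I-\Pi$ and $\Pi S\p_\theta v=-\bmu^{-1}\av{hv^1}e_2$.

Suppose first that $\beta=0$. Then $S$, $L$, $K$ and the $A_{jk}$ are lower triangular. Both diagonal entries of $K$ equal $\e^{-1}h\p_y-\mu\Delta_\e$, and the first of these two terms is skew-symmetric. So the left side of \eqref{gard} is at least
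\[
\mu\|D^\xi V^1\|_{L^2}^2+\mu\kappa_0^2\|D^\xi V^2\|_{L^2}^2-C\kappa_0^2\|D^\xi V^1\|_{L^2}\|D^\xi V^2\|_{L^2},
\]
with $C$ independent of $\kappa_0$. For $\kappa_0$ small, this is at least $\frac\mu2\|D^\xi V\|^2$. For $\beta>0$, the $A_{jk}$ change by $O(\beta)$ in operator norm. This determines $\beta_0$.
\end{proof}

\begin{lemma}\label{semi}
Let $E(t)=e^{-tK}$. For $r\in\{2,\infty\}$, $j,k\in\{1,2\}$, $n,n'\in\{0,1\}$ and $t>0$,
\[
\|D_j^nE(t)D_k^{n'}f\|_{X^r}\lesssim t^{-(n+n')/2}\|f\|_{X^r}.
\]
\end{lemma}

\begin{proof}
For $\zeta=\xi+\mathrm i\omega$, let $K(\zeta)$ be the operator on $L^2(\T;\mathbb C^2)$ associated with the form
\[
\mathfrak a_\zeta(V,W)=\sum_{j,k}(A_{jk}D_k^\zeta V,D_j^{\bar\zeta}W),\qquad V,W\in H^1(\T).
\]
For real $\zeta$, this is the Fourier transform of $K$ in $y$. We have
\[
|\mathfrak a_\zeta(V,V)-\mathfrak a_\xi(V,V)|\lesssim|\omega|\,\|V\|\,\bigl(\|D^\xi V\|+|\omega|\,\|V\|\bigr).
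\]
By \eqref{gard}, there are thus $c,C_1,C>0$ such that $\mathfrak b=\mathfrak a_\zeta+(C_1\omega^2-c\xi^2)(\cdot,\cdot)$ satisfies
\[
c\|D^\zeta V\|^2\le\operatorname{Re}\mathfrak b(V,V)\le|\mathfrak b(V,V)|\le C\|D^\zeta V\|^2 .
\]
The operator $\mathcal B$ of this closed form is m-sectorial with vertex $0$ and with an angle independent of $\e$, $\beta$ and $\zeta$. Hence $\|e^{-t\mathcal B}\|\le1$ and $\|\mathcal Be^{-t\mathcal B}\|\lesssim1/t$ \cite[Chapter IX]{Kato}. Testing the form on $e^{-t\mathcal B}V$ gives $\|D^\zeta e^{-t\mathcal B}\|\lesssim t^{-1/2}$. The same holds for $\mathcal B^*$. By duality and the semigroup property, $m(\zeta)=(D_j^\zeta)^ne^{-tK(\zeta)}(D_k^\zeta)^{n'}$ satisfies
\[
\|m(\zeta)\|\lesssim t^{-(n+n')/2}\,e^{-c\xi^2t+C_1\omega^2t}.
\]
The closed sectorial forms $\mathfrak a_\zeta$ have a fixed domain and are polynomial in $\zeta$. So $e^{-tK(\zeta)}$ is entire in $\zeta$ \cite[Chapters VII and IX]{Kato}. The function $m$ is locally bounded and its matrix elements between smooth functions are entire, so $m$ is entire too.

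The operator $D_j^nE(t)D_k^{n'}$ is the convolution in $y$ with the kernel $\frac1{2\pi}\int e^{\mathrm iy\xi}m(\xi)\,d\xi$. Move the contour to $\omega=y/(2C_1t)$. The norm of the kernel, as an operator on $L^2(\T)$, is then at most $Ct^{-(n+n'+1)/2}e^{-y^2/(4C_1t)}$. Young's inequality ends the proof.
\end{proof}

The bound $t^{-1}$ for $DE(t)D$ is not integrable at $t=0$. We therefore replace the gradient by a weaker quantity. Put
\[
\nabla_1^lf=f(\theta+l,y)-f(\theta,y),\qquad\nabla_2^lf=f(\theta,y+\e l)-f(\theta,y),
\]
\[
[f]_j=\sup_{0<l\le1}\e^{-1}l^{-1/4}\|\nabla_j^lf\|_\infty,\qquad[f]=[f]_1+[f]_2 .
\]
It is immediate that
\begin{equation}\label{triv}
\|f^*\|_\infty\le\e[f],\qquad\|f\|_\infty\le\|f\|_{X^\infty}+\e[f],\qquad[f_1f_2]\le\|f_1\|_\infty[f_2]+\|f_2\|_\infty[f_1].
\end{equation}

\begin{lemma}\label{hold}
We have $[f]\lesssim\|Df\|_{X^\infty}$ and
\begin{gather}
[E(t)f]\lesssim t^{-1/2}\|f\|_{X^\infty},\qquad[E(t)D_jf]\lesssim\min(t^{-1},\e^{-1/4}t^{-7/8})\|f\|_{X^\infty},\label{h1}\\
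\|D_je^{t\bmu\Delta_\e}f\|_\infty\lesssim(\e^2/t)^{3/8}[f]_j\qquad\text{for }0<t\le\e^2.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
Let $0<l\le1$, and let $f_l$ be the average of $f$ over $[\theta,\theta+l]$. The Cauchy--Schwarz inequality gives $\|f-f_l\|_\infty\le\e l^{1/2}\|Df\|_{X^\infty}$ and $\|Df_l\|_\infty\le l^{-1/2}\|Df\|_{X^\infty}$. Hence
\[
\|\nabla_j^lf\|_\infty\le3\e l^{1/2}\|Df\|_{X^\infty},
\]
which proves the first claim. Splitting $f=f^*+\av f$, we also have
\[
\|\nabla_j^lf\|_\infty\le2\|f^*\|_\infty+\min\bigl(2\|f\|_{X^\infty},\e\|Df\|_{X^\infty}\bigr)\lesssim\bigl(\e\|f\|_{X^\infty}\|Df\|_{X^\infty}\bigr)^{1/2}.
\]
The geometric mean of these two bounds gives $[f]\lesssim\e^{-1/4}\|f\|_{X^\infty}^{1/4}\|Df\|_{X^\infty}^{3/4}$. Now \eqref{h1} follows from Lemma \ref{semi}.

In the variables $(\e\theta,y)$, the operator $e^{t\bmu\Delta_\e}$ is the convolution with a Gaussian on $\R^2$. The $j$-th derivative of the Gaussian has zero integral in the $j$-th variable. So we may replace $f$ by its increment in that variable. An increment of length $x$ is bounded by $(\e^{3/4}|x|^{1/4}+|x|)[f]_j$. This proves \eqref{h2}.
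\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

Put $Z=Sz$ and $d=D\cdot z$. By continuity in time, it suffices to prove \eqref{a1}--\eqref{a3} on an interval $[0,T'']$ on which
\begin{equation}\label{boot}
\|z\|_\infty\le1,\qquad\|d\|_\infty+\e^{-1}\|z^{1*}\|_\infty\le g .
\end{equation}
Indeed, for $c$ small, \eqref{boot} holds strictly at $t=0$, and \eqref{a2} improves it. From \eqref{H}, \eqref{Sid} and \eqref{boot} we get
\begin{equation}\label{coef}
\|w\|_\infty+\e\|Dw^a\|_\infty\lesssim1,\qquad
\|D\cdot w\|_\infty+\|D\cdot w^a\|_\infty+\|\p_yw^a\|_\infty+\e^{-1}\|w^{1*}\|_\infty\lesssim g .
\end{equation}

\subsubsection{Step one: control over the pressure}

By \eqref{coef}, $\int\|D\cdot w\|_\infty\,dt\lesssim1$. Integrating the first equation of \eqref{norm} in space, and then along characteristics, gives \eqref{a1}. Let $\varpi=\|P_0\|_{L^1\cap L^\infty}$, and introduce the accumulated flux
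\[
J(t,y)=\int_0^t\av{(\e^{-1}h+w^2)P}\,ds .
\]
Averaging the same equation in $\theta$ gives
\[
\p_yJ=\av{P_0}-\av P+(2-\gamma)\int_0^t\av{P\,D\cdot w}\,ds .
\]
So $\|\p_yJ\|_{L^1\cap L^\infty}\lesssim\varpi$. From its definition, $\|J\|_{L^1}\lesssim\varpi/\e$. In particular $J$ vanishes at infinity, and $\|J\|_\infty\le\|\p_yJ\|_{L^1}$. Therefore
\begin{equation}\label{J}
\|\p_yJ\|_{L^r}\lesssim\varpi,\qquad\|J\|_{L^r}\lesssim\e^{-1/r}\varpi,\qquad r\in\{2,\infty\}.
\end{equation}

\subsubsection{Step two: cancellation of the singular terms}

The remainder satisfies
\begin{equation}\label{z}
\p_tz+Lz=-w\cdot Dz-z\cdot Dw^a-DP-\cR .
\end{equation}
We apply $S$ and use \eqref{Sid}:
\begin{align*}
S(w\cdot Dz)&=D_1(w^1z)+D_2S(w^2z)-S(z\,D\cdot w)-(\e\bmu)^{-1}\av{hw^1z^1}e_2,\\
S(z\cdot Dw^a)&=S\bigl(z^1D_1Sw^a+z^2\p_yw^a\bigr)+(\e\mu)^{-1}\av{w^{a1}}hz^1e_2,\\
SDP&=DP-(\e\bmu)^{-1}\av{hP}e_2 .
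\end{align*}
In the first two lines, insert
\[
\av{hw^1z^1}=\av{hw^{1*}z^1}+\av{z^1}\av{hz^{1*}}+\av{w^{a1}}\av{hz^1},\qquad hz^1=\av{hz^1}+\e D_1\I(hz^1).
\]
The two terms containing $\av{w^{a1}}\av{hz^1}$ cancel up to a factor $O(\beta)$. Writing $D\cdot G=D_1G_1+D_2G_2$, we obtain
\begin{equation}\label{Z}
\p_tZ+KZ=f+D\cdot G-DP+(\e\bmu)^{-1}\av{hP}e_2-S\cR,
\end{equation}
where
\begin{align*}
G_1&=-w^1z-\mu^{-1}\av{w^{a1}}\I(hz^1)e_2,\qquad G_2=-S(w^2z),\\
f&=S\bigl(z\,D\cdot w-z^1D_1Sw^a-z^2\p_yw^a\bigr)
+\frac1{\e\bmu}\Bigl(\av{hw^{1*}z^1}+\av{z^1}\av{hz^{1*}}-\frac\beta\mu\av{w^{a1}}\av{hz^1}\Bigr)e_2 .
\end{align*}
By \eqref{H}, \eqref{boot} and \eqref{coef}, we have $\|f\|_{X^r}\lesssim g\|Z\|_{X^r}$ and $\|G\|_{X^r}\lesssim\|Z\|_{X^r}$.

The singular pressure term is removed by setting $U=Z-\bmu^{-1}Je_2$. Indeed,
\begin{equation}\label{U}
\p_tU+KU=\tilde f+D\cdot\tilde G,\qquad U(0)=Z_0,
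\end{equation}
with
\[
\tilde f=f-S\cR-\bmu^{-1}\av{w^2P}e_2,\qquad\tilde G_j=G_j-Pe_j+\bmu^{-1}A_{j2}(\p_yJ\,e_2).
\]
For $r\in\{2,\infty\}$, \eqref{a1} and \eqref{J} give
\begin{equation}\label{src}
\|\tilde f\|_{X^r}\lesssim g\|Z\|_{X^r}+\varpi+\|\cR\|_{X^r},\qquad\|\tilde G\|_{X^r}\lesssim\|Z\|_{X^r}+\varpi .
\end{equation}

\subsubsection{Step three: estimates for the velocity}

Let $\eta_r=\e^{-1/r}\varpi+\|z_0\|_{X^r}+\sup_t\|\cR\|_{X^r}$. Duhamel's formula for \eqref{U}, Lemma \ref{semi}, \eqref{J} and \eqref{src} give
\[
\|Z(t)\|_{X^r}\lesssim\eta_r+\int_0^t\bigl(s^{-1/2}+(t-s)^{-1/2}\bigr)\|Z(s)\|_{X^r}\,ds .
\]
By H\"older's inequality, $\|Z(t)\|_{X^r}^3\lesssim\eta_r^3+\int_0^t\|Z\|_{X^r}^3\,ds$. Gronwall's lemma gives $\|Z\|_{X^r}\lesssim\eta_r$. For $r=2$, this is \eqref{a3}. For $r=\infty$, it gives
\begin{equation}\label{Xinf}
\|Z\|_{X^\infty}+\|\tilde G\|_{X^\infty}+g^{-1}\|\tilde f\|_{X^\infty}\lesssim\eta .
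\end{equation}

We now estimate $[U]$ with \eqref{h1}. We have
\[
\int_0^t(t-s)^{-1/2}g(s)\,ds\le\pi,\qquad\int_0^{\e^2}\e^{-1/4}s^{-7/8}\,ds=8,\qquad\int_{\e^2}^T\frac{ds}s\lesssim|\log\e| .
\]
So the sources contribute $O(\eta|\log\e|)$. For the initial datum, $[E(t)Z_0]\lesssim\eta t^{-1/2}$. When $t\le\e^2$, we use instead
\[
E(t)Z_0=Z_0+\sum_{j,k}\int_0^tE(s)D_jA_{jk}D_kZ_0\,ds,
\]
which gives $[E(t)Z_0]\lesssim\|DZ_0\|_{X^\infty}\lesssim\eta/\e$. Hence $[E(t)Z_0]\lesssim\eta g$ for all $t$. Finally $[J]\lesssim\|\p_yJ\|_\infty\lesssim\eta$. Altogether,
\begin{equation}\label{Zh}
[Z]\lesssim\eta\,\tilde g,\qquad\tilde g:=g+|\log\e| .
\end{equation}
Note that $\e\tilde g\le2$ and $\tilde g\lesssim|\log\e|\,g$. By \eqref{triv}, we get $\|z\|_\infty\lesssim\eta$ and $\e^{-1}\|z^{1*}\|_\infty\lesssim\eta\tilde g$.

\subsubsection{Last step: estimate for the divergence}

It remains to show that $\|d\|_\infty\lesssim\eta\tilde g$. We use the effective viscous flux $\Theta=d-P/\bmu$. With $\Gamma_{jk}=w^jz^k+z^jw^{ak}$, the $k$-th component of $w\cdot Dz+z\cdot Dw^a$ is $\sum_jD_j\Gamma_{jk}-w^kd-z^kD\cdot w^a$. Moreover,
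\[
D\cdot Lz=\e^{-1}h\p_yd+2\e^{-2}h'\p_yz^1-\bmu\Delta_\e d .
\]
Take the divergence of \eqref{z}, and subtract $\bmu^{-1}$ times the equation for $P$. This gives
\begin{equation}\label{flux}
(\p_t-\bmu\Delta_\e)\Theta=-2\e^{-2}D_2(h'z^1)-\sum_{j,k}D_jD_k\Gamma_{jk}+D\cdot Y+\frac{\gamma-2}{\bmu}P\,D\cdot w,
\end{equation}
where $Y=-\e^{-1}h\Theta e_2+wd+z\,D\cdot w^a-\cR+wP/\bmu$.

By \eqref{Zh} and the definition of $S$,
\[
[z^1]_1+[z^2]_2+[h'z^1]_2\lesssim\eta\tilde g,\qquad[z]\lesssim[Z]+\e^{-1}\|z\|_\infty\lesssim\eta/\e .
\]
By \eqref{triv} and \eqref{coef}, it follows that
\[
[\Gamma]+\|P\,D\cdot w\|_\infty\lesssim\eta/\e,\qquad\|Y\|_\infty\lesssim(\|\Theta\|_\infty+\eta)/\e .
\]
Let $\kappa\in\,]0,1]$ and $t_0=\max(0,t-\kappa\e^2)$. On $[t_0,t]$ we have $\tilde g\le2\tilde g(t)$. We write Duhamel's formula for \eqref{flux} on this interval, and bound each term in $L^\infty$.
\begin{itemize}
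\item If $t_0=0$, the initial term is $O(\eta/\e)$, which is $O(\eta g(t))$. If $t_0>0$, write $\Theta=D_1z^1+D_2z^2-P/\bmu$. By \eqref{h2}, the initial term is $O(\kappa^{-3/8}\eta\tilde g(t))$.
\item By \eqref{h2}, the first source contributes at most $C\e^{-2}\eta\tilde g(t)\int_0^{\e^2}(\e^2/s)^{3/8}ds\lesssim\eta\tilde g(t)$.
\item The second source contributes at most $C\eta\e^{-1}\int_0^{\e^2}s^{-1/2}(\e^2/s)^{3/8}ds\lesssim\eta$.
\item The last two sources contribute at most $C\sqrt\kappa\,\sup_{[t_0,t]}\|\Theta\|_\infty+C\eta$.
\end{itemize}
Hence
\[
\sup_t\frac{\|\Theta\|_\infty}{\tilde g}\le C\kappa^{-3/8}\eta+C\sqrt\kappa\,\sup_t\frac{\|\Theta\|_\infty}{\tilde g},
\]
with $C$ independent of $\kappa$. For $\kappa$ small, we get $\|\Theta\|_\infty\lesssim\eta\tilde g$. The same bound follows for $d$. This proves \eqref{a2} and the proposition. \qed

\subsection{Proof of Lemma \ref{cont}}\label{contsec}

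In this proof $\e$ is fixed, and constants may depend on it. Suppose that $T_\e<\infty$ and that $q$, $w$ and $D\cdot w$ are bounded. Put $\mathcal N(t)=e+\sup_{[0,t]}\|(q,w)\|_{H^3}$. Since $w\cdot Dw=\sum_jD_j(w^jw)-w\,D\cdot w$, the velocity equation has the form
\[
\p_tw-\mu\Delta_\e w-\beta D(D\cdot w)=F_0+D_1F_1+D_2F_2,
\]
where $F_0,F_1,F_2$ are bounded and $\|D_1F_1+D_2F_2\|_\infty\lesssim\mathcal N$. The semigroup of the left side is
\[
e^{\mu t\Delta_\e}I+\int_{\mu t}^{\bmu t}D\otimes D\,e^{s\Delta_\e}\,ds .
\]
Its derivatives of order $n$ have norm $O(t^{-n/2})$ on $L^\infty$. Therefore
\[
\|Dw(t)\|_\infty\lesssim1+\int_0^t\min\bigl(s^{-1},\mathcal N(t)s^{-1/2}\bigr)\,ds\lesssim\log\mathcal N(t).
\]
Now perform the $H^m$ energy estimate. By Moser's inequalities, the commutators and the term $q\,D\cdot w$ in the equation for $q$ are bounded by
\[
C(1+\|Dw\|_\infty)\|q\|_{H^m}+C\|q\|_\infty\|Dw\|_{H^m}.
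\]
In the equation for $w$, we have $\|w\cdot Dw\|_{H^m}\lesssim\|Dw\|_{H^m}+\|Dw\|_\infty\|w\|_{H^m}$. We integrate the pressure term by parts and use $\|P\|_{H^m}\lesssim\|q\|_{H^m}$. The dissipation absorbs the factors $\|Dw\|_{H^m}$, and we get
\[
\frac d{dt}\|(q,w)\|_{H^m}^2\lesssim(\log\mathcal N)\,\|(q,w)\|_{H^m}^2 .
\]
For $m=3$, this gives $\log\mathcal N(t)\lesssim1+\int_0^t\log\mathcal N$, so $\mathcal N$ is bounded. Then every Sobolev norm is bounded on $[0,T_\e[$, which is a contradiction. \qed

\subsection{Energy estimates: proof of Theorem \ref{sob}}

By the proof of Theorem \ref{main}, the solution exists on $[0,T]$, $q$ is bounded, and \eqref{boot} holds.

\paragraph{The approximated pressure.}
In the variables $(\theta/\e,y)$, the function $q^a$ is transported by the vector field $(\e^{M-3}v^{a1},\ \e^{-1}h+\e^{M-1}v^{a2})$. Since $M\ge3$, all derivatives of positive order of this field are bounded. The coefficient $D\cdot w^a$ is bounded together with all its derivatives. The usual estimates for transport equations then show that every $(\e\p_\theta)^{\alpha_1}\p_y^{\alpha_2}q^a$ is bounded in $L^2\cap L^\infty$ on $[0,T]$.

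Let $\tilde q=q-q^a$. We work on an interval $[0,T']$ on which $\|\tilde q\|_{s,\e}\le1$. There, \eqref{moser} gives $\|P\|_{s,\e}\lesssim\e^{2\nu-2}$.

\paragraph{The velocity.}
Let $\sigma\in\{\e,1\}$ and $Z_\alpha=(\kappa_1\sigma\p_\theta)^{\alpha_1}\p_y^{\alpha_2}Z$ for $|\alpha|\le s$, where $\kappa_1\in\,]0,1]$. Apply these derivatives to \eqref{Z}. The iterated commutators of $\p_\theta$ with the $A_{jk}$ belong to $\mathfrak A$. So the commutator with $K$ has the form $D\cdot G'$, with
\[
\|G'\|_{L^2}\le C\kappa_1\sum_{|\alpha'|\le s}\|DZ_{\alpha'}\|_{L^2}.
\]
We take the scalar product of Lemma \ref{coer} with $Z_\alpha$, integrate in $y$ and sum over $\alpha$. For a small fixed $\kappa_1$, the commutators are absorbed by \eqref{gard}. We obtain a functional $\mathcal E$, equivalent to $\|Z\|_{s,\sigma}^2$, such that
\[
\mathcal E'+c\|DZ\|_{s,\sigma}^2\lesssim\bigl(\|f\|_{s,\sigma}+\|\cR\|_{s,\sigma}+\e^{-1}\|P\|_{s,\e}\bigr)\|Z\|_{s,\sigma}+\|G\|_{s,\sigma}^2+\|P\|_{s,\sigma}^2 .
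\]
Here we used that $\av{hP}$ does not depend on $\theta$.

Since $\e^{-1}w^a$ is bounded in $W^{s+1,\infty}$, the terms of $f$ and $G$ which are linear in $z$ have norm $O(\|Z\|_{s,\sigma})$. For the quadratic terms, we use \eqref{moser}, \eqref{boot} and
\[
\|d\|_{s,\sigma}+\e^{-1}\|z^{1*}\|_{s,\sigma}\lesssim\|DZ\|_{s,\sigma}.
\]
This gives $\|f\|_{s,\sigma}\lesssim g\|Z\|_{s,\sigma}+\|DZ\|_{s,\sigma}$ and $\|G\|_{s,\sigma}\lesssim\|Z\|_{s,\sigma}$. As $\int_0^Tg\lesssim1$, Young's inequality and Gronwall's lemma yield
\begin{equation}\label{en}
\sup_{[0,T']}\|z\|_{s,\sigma}+\Bigl(\int_0^{T'}\|d\|_{s,\sigma}^2\,dt\Bigr)^{1/2}\lesssim\e^{M-1+N}+\e^{2\nu-3}+(\sigma/\e)^s\e^{2\nu-2}.
\end{equation}
For $\sigma=\e$, the right side is $O(\eta')$, where $\eta'=\e^{M-1+N}+\e^{2\nu-3}\le2\e^3$.

\paragraph{The pressure.}
We have $\tilde q(0)=0$ and
\[
\p_t\tilde q+(\e^{-1}he_2+w)\cdot D\tilde q+c_\gamma\tilde q\,D\cdot w=-z\cdot Dq^a-c_\gamma q^ad .
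\]
Note that $z^1D_1=\e^{-2}z^1(\e\p_\theta)$. As $s\ge3$, the energy estimate in the variables $(\theta/\e,y)$ and \eqref{moser} give
\[
\frac d{dt}\|\tilde q\|_{s,\e}\lesssim\bigl(1+\e^{-5/2}\|z\|_{s,\e}+\e^{-1/2}\|d\|_{s,\e}\bigr)\|\tilde q\|_{s,\e}+\e^{-2}\|z\|_{s,\e}+\|d\|_{s,\e}.
\]
By \eqref{en} and Gronwall's lemma, $\|\tilde q\|_{s,\e}\lesssim\e^{-2}\eta'\le2\e$. For small $\e$, a continuity argument then gives $T'=T$. This is the stated bound on $q-q^a$. The bound on $v-v^a$ is \eqref{en} with $\sigma=1$, divided by $\e^{M-1}$. \qed

\section{Optimality of the exponents}\label{S4}

This section proves the three parts of Proposition \ref{opt}.

\subsection{The error due to the pressure}

Under the assumptions of i), we have $Z_0=0$ and we may take $\eta=C\e^{2\nu-2}$. By \eqref{U}, \eqref{Xinf} and Lemma \ref{semi}, $\|U(t)\|_{X^\infty}\lesssim\eta\sqrt t$.

Let $\kappa\in\,]0,1]$. During the time interval $[0,\kappa\e]$, the characteristics of $P$ move by $O(\kappa)$ in $(\theta,y)$, and $\int\|D\cdot w\|_\infty\,dt\lesssim\sqrt\e$. So $\|P-P_0\|_\infty\lesssim\eta(\kappa+\sqrt\e)$ on this interval. It follows that, in $X^\infty$,
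\[
Z(\kappa\e)=U(\kappa\e)+\bmu^{-1}J(\kappa\e)e_2=\e^{2\nu-2}\Bigl(\frac{\kappa\,c_\gamma}{2\bmu}\av{hq_0^2}\,e_2+O(\kappa^2+\sqrt\e)\Bigr).
\]
Fix $\kappa$ small and let $\e\to0$. We get $\|z(\kappa\e)\|_\infty\ge c\,\e^{2\nu-2}$. Dividing by $\e^{M-1}$ proves i). \qed

\subsection{The threshold $M=1$}

Let $0\le M<1$, and suppose that $v$ is an approximated solution of order $0$. Fix $\Lambda>0$, and restrict to $t\le\Lambda\e^{1-M}$. All the symbols $O$ and $o$ below refer to the $L^\infty$ norm.

The first component satisfies
\[
\bigl(\p_t+\e^{-1}h\p_y+\e^{M-1}v\cdot D-\bmu D_1^2-\mu D_2^2\bigr)v^1=\lambda\p_\theta\p_yv^2+O(1)=O(1).
\]
The maximum principle gives $v^1=O(\e^{1-M})$. By interpolation, $\p_yv^1=o(1)$.

Let $V=Sv$. Since $\e^Mv^1=O(\e)$, we have $(\e^2\p_t+K_0)V=O(\e)$. As $\p_\theta V(0)=0$, Lemma \ref{alg} iii) gives $DV=O(1)$. In particular $v^{1*}=O(\e)$, and $v^2=b+o(1)$ with $b=\av{V^2}$. By \eqref{Sid},
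\[
\Pi S(v\cdot Dv)=\Pi S\bigl(v^1D_1V+v^2\p_yv\bigr)+(\e\mu)^{-1}\av{v^1}\av{hv^{1*}}e_2 .
\]
By \eqref{PiS}, the second component of this vector is $\frac12\p_y\av{(v^2)^2}+o(1)$. Moreover, Lemma \ref{coer} gives $\Pi KV=\p_y\,O(1)$. Apply $\Pi S$ to the relation $\cL(v)=O(1)$, and put $t=\e^{1-M}s$. We find
\[
\p_sb+\p_y(b^2/2)=o(1)+\p_y\,o(1),\qquad b(0)=b_0,\qquad0\le s\le\Lambda .
\]
The functions $b$ are uniformly bounded and uniformly Lipschitz in $y$. By this equation, they are also equicontinuous in $s$. So a subsequence converges locally uniformly to a Lipschitz solution of the inviscid Burgers equation on $[0,\Lambda]$. The characteristics of such a solution do not cross, so $y\mapsto y+\Lambda b_0(y)$ is injective. This is false for large $\Lambda$, because $b_0\in H^\infty(\R)$ is nonzero and $b_0'$ therefore takes a negative value. This proves ii). \qed

\subsection{The threshold $M=3$}

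Take $v_{0,\e}=\iota(ye^{-y^2},0)$. Take $q_{0,\e}=q_0\ge0$ smooth, compactly supported, even in $(\theta,y)$, and equal to $\theta^2+y^2$ near the origin. Since $h$ is odd, $\chi$ is even and $v_{0,\e}$ is odd in $(\theta,y)$. By uniqueness, $q$ remains even and $v$ remains odd. So the origin is a fixed point of the flow of the field $(\e^{-1}w^1,\ \e^{-1}h+w^2)$, which transports $q$.

For these data, $v_0^f=0$, $b=0$ and $\p_ya(t,0)=(1+4\mu_*t)^{-3/2}$. Let $(m_{jk})$ be the Jacobian matrix of the field at the origin. If $v-v^a\to0$ in $H^3$, then for small $\e$ we have on $[0,T]$
\[
m_{12}=\e^{M-2}\p_yv^1\ge c\,\e^{M-2},\qquad m_{21}=\e^{-1}h'(0)+\e^{M-1}\p_\theta v^2\ge c\,\e^{-1}.
\]
By \eqref{coef}, the trace $m_{11}+m_{22}=D\cdot w$ is bounded in $L^1(0,T)$.

Let $F(t)$ be the differential of the flow at the origin, and let $\xi(t)=F(t)(1,1)$. Both components of $\xi$ stay positive, and
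\[
(\xi_1\xi_2)'=(m_{11}+m_{22})\xi_1\xi_2+m_{12}\xi_2^2+m_{21}\xi_1^2\ge\bigl(m_{11}+m_{22}+2c\,\e^{(M-3)/2}\bigr)\xi_1\xi_2 .
\]
Hence $|F(T)|\gtrsim\exp(cT\e^{(M-3)/2})$. The determinant of the $2\times2$ matrix $F(T)$ lies between two positive constants, so $|F(T)^{-1}|$ obeys the same lower bound.

Along characteristics, $q$ is multiplied by $\exp(-c_\gamma\int D\cdot w\,dt)$, which also lies between two positive constants. As $q_0$ and its gradient vanish at the origin, the Hessian of $q(T)$ at the origin is this factor times $2\,{}^tF(T)^{-1}F(T)^{-1}$. The embedding $H^4\subset C^2$ gives the lower bound in iii).

Finally, for large $\nu$ and $N$, the conclusion of Theorem \ref{sob} with $s=4$ would give both $\|v-v^a\|_{H^4}\to0$ and $\|q\|_{H^4}\lesssim\e^{-4}$. We have just shown that these are incompatible. \qed

\begin{remark}
The profiles of Section \ref{S2} inherit the symmetry of the data, so the same computation applies to $(q^a,v^a)$. The weighted bound on $q^a$ in \cite[Proposition 1.2]{K}, stated there for $M\ge2$, therefore requires $M\ge3$. This does not affect \cite[Theorem 1.4]{K}.
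\end{remark}

\end{document}
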